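\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ACA}{\mathcal{A}}
\newcommand{\ACB}{\mathcal{B}}
\newcommand{\ACN}{\mathcal{N}}
\newcommand{\ACQ}{\mathcal{Q}}
\newcommand{\ACC}{\mathfrak{C}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\itv}[2]{\llbracket #1,#2\rrbracket}

\begin{document}

\title{A Short Proof of Linear Acceleration for 2D Cellular Automata on Complete Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grandjean and Poupet proved that two-dimensional cellular automata admit linear acceleration on every complete neighborhood. We give a short, self-contained proof of their theorem that uses no convex geometry. The input is compressed by a single copying rule whose evolution has a closed form, and the shape of the neighborhood is dealt with by one rounding argument.
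\end{abstract}

\section{Introduction}

A two-dimensional cellular automaton recognizes a picture by receiving one letter per cell and delivering a verdict at the lower left corner. The neighborhood of the automaton decides how fast information moves in each direction. It therefore fixes the \emph{real time} $\RT$, the number of steps needed for the whole picture to reach that corner. A linear acceleration theorem says that the time spent beyond $\RT$ can be divided by any constant.

W.~T.~Beyer \cite{beyer} obtained such a theorem for the von Neumann neighborhood. J.~Mazoyer and N.~Reimen \cite{mr} treated dimension one. V.~Terrier treated the Moore neighborhood \cite{terrier99} and later a wider class, defined by a condition on the convex hull \cite{terrier04}. Finally A.~Grandjean and V.~Poupet \cite{gp} showed that on any complete neighborhood, time $\RT+f$ can be reduced to $(1+\epsilon)\RT+\epsilon f$.

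Theirs is the only proof of the general result that we know of. It first passes to convex neighborhoods, using \cite{dp}. It then designs packing rules for pictures of a fixed proportion, approximates all proportions by a net of rectangles inscribed in the convex hull, and estimates the delay caused by a slightly wrong direction. Since a compressed cell does not see enough to simulate several steps, a lemma on sums of neighborhoods is used to equip every cell with extra states, which are carried through the whole construction. A synchronization scheme for asymmetric neighborhoods joins the two phases.

This article gives a simpler proof, based on three observations.
\begin{itemize}
\item Nothing needs to be packed. If each cell starts with a full-size window on the input, compressing only means that cells copy each other's windows for a while and then stop. One formula describes the process on pictures of all proportions (Lemma~\ref{lem:window}).
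\item A good compression speed is obtained by dividing the size of the picture by the time available. Rounding shows that the neighborhood supports this speed, whether or not it is convex (Lemma~\ref{lem:speed}). This replaces the reduction to convex neighborhoods, the net and the delay estimate.
\item Our bound on the compression time depends on the compression factor only through an additive constant. We can thus compress far more than the desired acceleration, and afford a wasteful simulation that uses only the eight surrounding cells. The lemma on sums and the extra states disappear, and a counter modulo~3 suffices for synchronization (Lemma~\ref{lem:sim}).
\end{itemize}

Section~\ref{sec:main} states the theorem, including a correction to the statement of \cite{gp} that is necessary for some neighborhoods and concerns finitely many pictures. The compression is given in Section~\ref{sec:compression} and the simulation in Section~\ref{sec:simulation}. Section~\ref{sec:total} adds up their costs.

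Several ideas are borrowed. Compressing and then simulating is the classical plan \cite{beyer,terrier04}. Running finitely many compressions in parallel, each along a rectangle contained in a power of the neighborhood, is the idea of Grandjean and Poupet \cite{gp}. Grouping cells into blocks to gain time or shrink the neighborhood goes back to S.~N.~Cole \cite{cole} and A.~R.~Smith \cite{smith}, and the counter modulo~3 is the usual device for asynchronous simulation \cite{nakamura,nehaniv}. Recoding by overlapping windows and rounding the coefficients of a sum are both standard tools. All the facts we use are proved below.

\section{Definitions}

We work in the model of \cite{gp}.

\subsection{Cellular Automata and Neighborhoods}

\begin{definition}[Cellular Automaton]
A \emph{two-dimensional cellular automaton} (2DCA) $\ACA$ consists of a finite set of states $\ACQ$, a finite neighborhood $\ACN\subset\ZZ^2$ and a rule $\delta:\ACQ^\ACN\to\ACQ$. It maps a configuration $\ACC:\ZZ^2\to\ACQ$ to the configuration $\ACA(\ACC):z\mapsto\delta\bigl((\ACC(z+v))_{v\in\ACN}\bigr)$. A state $q$ is \emph{quiescent} if $\delta(q,\dots,q)=q$, and \emph{permanent} if no cell ever leaves it, in any configuration.
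\end{definition}

\begin{definition}[Complete Neighborhood]
Let $\ACN^t$ be the set of sums of $t$ elements of $\ACN$, with $\ACN^0=\{0\}$. The neighborhood is \emph{complete} if every point of $\ZZ^2$ lies in some $\ACN^t$.
\end{definition}

The recognizers defined next have two distinct permanent states, which is possible only if a cell can read its own state. So $0\in\ACN$ throughout, and the sets $\ACN^t$ increase with $t$. We write $\|\cdot\|$ for the maximum norm and attach three constants to a complete neighborhood:
\[
\gamma=\min\{t\mid(\pm1,0),(0,\pm1)\in\ACN^t\},\qquad
r=\sum_{v\in\ACN}\|v\|,\qquad c=2\gamma(r+1).
\]
Every integer vector of norm at most $r+1$ belongs to $\ACN^c$.

\subsection{Two-Dimensional Language Recognition}

\begin{definition}[Picture Recognizer]
A \emph{picture} of size $(n,m)$, with $n,m\geq1$, assigns a letter of a finite alphabet $\Sigma$ to each cell of $\itv{0}{n-1}\times\itv{0}{m-1}$. Its configuration has the \emph{blank} state $q_0\notin\Sigma$ on all other cells. Consider a 2DCA whose states include $\Sigma$, the quiescent state $q_0$ and two distinct permanent states $q_a,q_r$. It \emph{recognizes} a set of pictures $L$ in time $\tau$ if, started on any picture of size $(n,m)$, its origin at time $\tau(n,m)$ is in state $q_a$ when the picture is in $L$ and in state $q_r$ otherwise.
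\end{definition}

\begin{definition}[Real Time]
$\RT_\ACN(n,m)$ is the least $t$ such that $\ACN^t$ contains $\itv{0}{n-1}\times\itv{0}{m-1}$.
\end{definition}

\section{The Main Theorem}
\label{sec:main}

\begin{theorem}[Linear Acceleration]
\label{theo:main}
Let $\ACN$ be a complete neighborhood, $\epsilon>0$ a real number and $f:\NN^2\to\NN$ any function. A picture language $L$ recognized by a 2DCA on $\ACN$ in time $\RT_\ACN+f$ is also recognized by a 2DCA on $\ACN$ in time
\[
\max\Bigl(\bigl\lceil(1+\epsilon)\RT_\ACN+\epsilon f\bigr\rceil,\ \RT_\ACN+\gamma\Bigr).
\]
\end{theorem}

From now on $\ACA$ is the given recognizer, $\ACC$ is the configuration of an input picture of size $(n,m)$, and
\[
R=\RT_\ACN(n,m),\qquad T=R+f(n,m).
\]
The first term of the maximum equals $R+\lceil\epsilon T\rceil$. Constants hidden in $O(1)$ never depend on the picture.

\begin{remark}
The statement in \cite{gp} has only the first term. That term is the maximum as soon as $\epsilon T>\gamma-1$, so on all but finitely many pictures. If $\ACN$ contains the von Neumann neighborhood, then $\gamma=1$ and we obtain the bound of \cite{gp} on every picture.\footnote{If $T=0$ for some size, that size is $(1,1)$ and every letter is $q_a$ or $q_r$. Then $\ACA$ itself always answers at time $0$.}

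In general the second term cannot be removed, because the origin may need it to find where a very small picture ends. Take $\ACN=\{(0,0),(1,1),(-1,0),(0,-1)\}$, which is complete with $\gamma=2$. The set of pictures of size $(1,1)$ over a one-letter alphabet is recognized in time $\RT_\ACN+2$, by looking at the cells $(1,0)$ and $(0,1)$. For $\epsilon=1/2$, the first term alone would require the picture of size $(1,1)$ to be accepted at time $1$. Its configuration agrees on $\ACN$ with that of the picture of size $(2,1)$, which would then be accepted as well.
\end{remark}

\subsection{Preliminary Remarks}

Two routine facts free us from the conventions of the model. Consider a 2DCA whose states include $\Sigma\cup\{q_0\}$, some of them labeled \emph{yes} or \emph{no}, with no requirement of quiescence or permanence. We say that it \emph{announces} $L$ in time $\tau$ if on every picture the origin shows a label by time $\tau(n,m)$, and the first label it shows correctly tells whether the picture is in $L$.

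\begin{claim}
\label{cla:rounds}
If $L$ is announced in time $\tau$ on $\ACN^p$, where $p\geq 1$, it is announced in time $p\tau$ on $\ACN$.
\end{claim}
\begin{proof}
All cells count modulo $p$. After $i$ steps of a period, a cell $z$ has collected from its neighbors the states that $z+\ACN^i$ had when the period began. At $i=p$ it applies the rule.
\end{proof}

\begin{claim}
\label{cla:announce}
Theorem~\ref{theo:main} holds if, for every $\epsilon>0$, $L$ is announced on $\ACN$ in time $R+\epsilon T+O(1)$.
\end{claim}
\begin{proof}
Take the automaton given for $\epsilon/2$, and let each cell remember its first label. Since $T\geq R$, the answer comes by time $R+\epsilon T$ whenever $R$ is at least some constant $R_0$. Add a layer in which each cell $z$ records, at each time $t\leq R_0+\gamma$, the initial states on $z+\ACN^t$. At time $\gamma$ the origin identifies itself as the only cell of the picture with blanks on its left and below. We display labels only at the origin and only from that time on. On the finitely many pictures with $R<R_0$, the origin has seen the whole picture and the blanks at $(n,0)$ and $(0,m)$ by time $R+\gamma$, and it takes the answer from a table. The time bound of the theorem is now met.

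To make $q_0$ quiescent, let $e_t$ be the common state of all cells at time $t$ when this automaton starts from the blank configuration. In the new automaton, a cell at time $t$ is either \emph{awake}, holding its state in the old automaton together with $e_t$, or \emph{asleep} in state $q_0$, which stands for $e_t$. A letter $\sigma$ is read as the awake state $(\sigma,e_0)$. A cell that sees only sleeping cells stays asleep, and rightly stands for $e_{t+1}$. Any other cell reads $e_t$ from an awake neighbor, so it can compute both its next state and $e_{t+1}$. Finally, the origin enters a new permanent state $q_a$ or $q_r$ instead of displaying a label. This alters nothing before the answer is given.
\end{proof}

We now build an automaton $\ACB$ on $\ACN^p$ that announces $L$, and we call its steps \emph{rounds}. It depends on two integers $p>c$ and $K\geq1$, chosen in Section~\ref{sec:total}. We put $h=rK$.

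\section{Compression of the Input}
\label{sec:compression}

Call a pair $(a,b)$ of positive integers a \emph{speed} if
\[
\itv{-1}{a}\times\itv{-1}{b}\subseteq\ACN^p.
\]
There are finitely many speeds, and $\ACB$ has one independent layer for each of them. Every layer computes correctly on every picture. We only need one of them to be fast.

\subsection{Compression at a Given Speed}

Fix a speed $(a,b)$ and let $k=ah+1$ and $\ell=bh+1$. The \emph{window} $W(x,y)$ is the pattern of $\ACC$ of width $k$ and height $\ell$ whose lower left corner is $(x,y)$. The aim is to bring $W(kx,\ell y)$ to the cell $(x,y)$.

During the first $\max(k,\ell)$ rounds, each cell $(x,y)$ of the picture collects $W(x,y)$. The cells outside the picture take the all-blank window and keep it forever. We number the rounds $t=0,1,\dots$ from the end of this preparation. At $t=0$ a signal stands on the first cell of each row of the picture. It moves one cell to the right every $h$ rounds and marks the cells it visits. A similar signal climbs each column, leaving a second kind of mark. A cell $(x,y)$ of the picture thus knows whether $t\geq hx$ and whether $t\geq hy$. To go from round $t$ to round $t+1$, it \emph{copies the window held by the cell} $(x+u,y+v)$, where
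\[
u=\begin{cases}a&\text{if }t<hx,\\0&\text{otherwise,}\end{cases}
\qquad
v=\begin{cases}b&\text{if }t<hy,\\0&\text{otherwise.}\end{cases}
\]
This is the whole compression rule (see Figure~\ref{fig:copy}). All the offsets it uses lie in $\itv{-1}{a}\times\itv{-1}{b}$.

\begin{figure}[htbp]
\[
\begin{array}{c|cccccc}
t=4&\mathbf{0}&\mathbf{5}&\mathbf{10}&11&12&13\\
t=3&\mathbf{0}&\mathbf{5}&8&9&10&11\\
t=2&\mathbf{0}&\mathbf{5}&6&7&8&9\\
t=1&\mathbf{0}&3&4&5&6&7\\
t=0&\mathbf{0}&1&2&3&4&5\\
\hline
x&0&1&2&3&4&5
\end{array}
\]
\caption{Abscissas of the windows held along a row for $a=h=2$, so that $k=5$. Bold entries are on cells marked by the horizontal signal. A cell stores only the contents of its window, not its position.}
\label{fig:copy}
\end{figure}

\begin{lemma}
\label{lem:window}
At round $t$, every cell $(x,y)\in\NN^2$ holds
\[
W\bigl(x+a\min(t,hx),\ y+b\min(t,hy)\bigr).
\]
\end{lemma}
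\begin{proof}
If $x\geq n$ or $y\geq m$, this window is blank, as is the one held by the cell. For the cells of the picture we use induction on $t$, the case $t=0$ being the preparation. Let $\varphi_t(x)=x+a\min(t,hx)$. If $t<hx$ then $\varphi_t(x+a)=x+a+at=\varphi_{t+1}(x)$, and otherwise $\varphi_t(x)=kx=\varphi_{t+1}(x)$. In both cases $\varphi_t(x+u)=\varphi_{t+1}(x)$. The same computation applies to the second coordinate.
\end{proof}

Say that a cell is \emph{ready} if it carries both marks or if its window is blank.

\begin{lemma}
\label{lem:ready}
A ready cell $(x,y)$ holds $W(kx,\ell y)$. If $at\geq n$ and $bt\geq m$, all cells of $\ZZ^2$ are ready at round $t$.
\end{lemma}
\begin{proof}
A cell outside the picture is always ready, and $W(kx,\ell y)$ is blank for such a cell. For a cell of the picture we apply Lemma~\ref{lem:window}. With both marks, it holds $W(kx,\ell y)$. If its window is blank, the corner of that window has abscissa at least $n$ or ordinate at least $m$. The coordinates of $(kx,\ell y)$ are no smaller, so $W(kx,\ell y)$ is blank too. Finally, if a mark is missing at round $t$, the corner has abscissa $x+at$ or ordinate $y+bt$. The window is then blank if $at\geq n$ and $bt\geq m$.
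\end{proof}

\subsection{Existence of a Good Speed}

\begin{lemma}
\label{lem:speed}
Let $t=\lfloor R/(p-c)\rfloor+1$. Then $(a,b)=(\lceil n/t\rceil,\lceil m/t\rceil)$ is a speed, and in its layer all cells are ready at round $t$.
\end{lemma}
\begin{proof}
Let $z\in\itv{0}{a-1}\times\itv{0}{b-1}$. The cell $tz$ is in the picture, hence in $\ACN^R$. So $tz=\sum_{v\in\ACN}\lambda_v v$ with $\lambda_v\in\NN$ and $\sum_v\lambda_v=R<t(p-c)$. Dividing by $t$ and rounding down gives
\[
z'=\sum_{v\in\ACN}\lfloor\lambda_v/t\rfloor\,v\in\ACN^{p-c}
\qquad\text{with}\qquad\|z-z'\|\leq r.
\]
Every point of $\itv{-1}{a}\times\itv{-1}{b}$ is within distance $1$ of such a $z$. It is therefore within distance $r+1$ of $\ACN^{p-c}$, and lies in $\ACN^{p-c}+\ACN^c=\ACN^p$. The second assertion follows from Lemma~\ref{lem:ready}.
\end{proof}

\section{Simulation on a Compressed Input}
\label{sec:simulation}

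Consider again the layer of any speed $(a,b)$. Let the \emph{block} $D_s(x,y)$ be the pattern of $\ACA^{sK}(\ACC)$ of width $k$ and height $\ell$ with lower left corner $(kx,\ell y)$. For each $s$ these blocks tile the plane, and a ready cell $z$ holds $D_0(z)$. In $K$ steps of $\ACA$, information travels a distance at most $rK=h<\min(k,\ell)$. Hence $D_{s+1}(z)$ is a fixed function of the blocks $D_s$ of $z$ and of the eight cells around it, all of which lie in $z+\ACN^p$.

\begin{lemma}
\label{lem:sim}
With finitely many additional states, each cell $z$ can compute $D_0(z),D_1(z),\dots$ in turn, in such a way that if all cells are ready at round $t$, then $D_s(z)$ is computed by round $t+1+s$.
\end{lemma}
\begin{proof}
Give each cell a \emph{level}, initially $-1$. A ready cell of level $-1$ moves to level $0$ and copies its window to a separate register, so that the compression is not disturbed. A cell $z$ of level $s\geq0$ moves to level $s+1$ and computes $D_{s+1}(z)$ when the eight cells around it have level at least $s$. Otherwise it waits.

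No cell advances while one of the cells around it is lower, so the levels of two such cells never differ by more than $1$. To compare them it suffices to store the level modulo~$3$, with a flag for level $-1$. Each cell also keeps its last two blocks. When $z$ leaves level $s\geq 0$, the cells around it have level $s$ or $s+1$, so their blocks $D_s$ are available.

At round $t+1$ all levels are nonnegative. From then on every cell of minimum level advances, so the minimum increases at each round.
\end{proof}

Cells outside the picture take part like the others, so $\ACA$ may use unbounded space.

\section{Total Time}
\label{sec:total}

Label a state of $\ACB$ \emph{yes} if the lower left entry of its current block is $q_a$ in some layer. Failing that, label it \emph{no} if this entry is $q_r$ in some layer. At the origin, at level $s$, the entry is $\ACA^{sK}(\ACC)(0,0)$. Since $q_a$ and $q_r$ are permanent in $\ACA$, the origin never shows a wrong label, and it shows the right one as soon as $sK\geq T$ in some layer. By Lemmas~\ref{lem:speed} and~\ref{lem:sim}, this happens within
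\[
\frac{R}{p-c}+\frac{T}{K}+O(1)
\]
rounds, preparation included.

Choose $p\geq c+2c/\epsilon$, and then $K\geq2p/\epsilon$. By Claim~\ref{cla:rounds}, and because $R\leq T$, the language $L$ is announced on $\ACN$ in time
\[
R+\frac{c}{p-c}\,R+\frac{p}{K}\,T+O(1)\ \leq\ R+\epsilon T+O(1).
\]
Theorem~\ref{theo:main} now follows from Claim~\ref{cla:announce}.\qed

\section{Conclusion}

The construction treats the coordinates separately, and the rounding argument does not depend on the dimension. The same proof therefore applies to pictures in $\ZZ^d$, with one family of signals per coordinate, $\gamma$ defined from the $2d$ unit vectors, and $c=d\gamma(r+1)$.

Grandjean and Poupet ask whether the term $\epsilon\RT$ can be removed on all complete neighborhoods. Our proof does not settle this. Each round spends $c$ of its $p$ steps absorbing rounding errors, and the first $R$ steps of $\ACA$ are simulated after the compression. Both losses can be made arbitrarily small fractions of $\RT$, but neither vanishes for a fixed automaton.

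\end{document}
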